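\documentclass[leqno]{amsart}
\usepackage{times}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathcal T}}
\def\1{{\mathbf 1}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\d{{\partial}}
\def\eps{\varepsilon}
\def\si{{\sigma}}
\DeclareMathOperator{\IM}{Im}
\numberwithin{equation}{section}

\begin{document}

\title[Finite time extinction for large and rough data]{Finite time
extinction for damped Schr\"odinger equations with large and rough data}
\author{Claude}
\date{Autonomous unpublished manuscript}

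\begin{abstract}
We study nonlinear Schr\"odinger equations with a sublinear damping
$u/|u|^\alpha$. In dimension $d\le 3$, on a compact manifold or on the whole
space, we prove that every solution which is bounded in the energy space
vanishes in finite time, whatever its size and the energy-subcritical powers
in the equation. On $\R^d$, when the damping is the only nonlinearity, we
prove that every $L^2$ solution vanishes in finite time, with the optimal
bound in terms of the mass. This is unconditional for $\alpha<8/(d+4)$, hence
for every $\alpha\in(0,1]$ if $d\le3$. In all the other cases we deduce it
from the Nikodym maximal estimate, a consequence of the recently announced
local smoothing theorem. On the sphere $\mathbb S^d$, generic data in $H^s$,
$s<(d-1)/4$, never vanish.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Carles and Gallo \cite{CaGa11} showed that the solutions to
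\begin{equation}\label{eq:pure}
i\d_t u+\frac12\Delta u=-ib\frac{u}{|u|^\alpha},\qquad b>0,\quad
0<\alpha\le1,
\end{equation}
on a compact manifold of dimension $d$, vanish identically after a finite
time if $d=1$ and the initial datum is in $H^1$, or if $d\le 3$ and it is in
$H^2$. Carles and Ozawa \cite{CaOz15} added a potential, a power nonlinearity
and a superlinear damping. They obtained extinction for finite energy data in
1D. In 2D, they obtained exponential decay for such data, and extinction under
three further conditions: two derivatives in $L^2$, a small mass, and a power
nonlinearity between the quadratic and the quartic one.

Without power nonlinearities, B\'egout \cite{Be20} and B\'egout and D\'iaz
\cite{BeDi20,BeDi22,BeDi23,BeDi24} have since treated the whole space, general
domains, complex coefficients and source terms. Their extinction results cover
the same range as \cite{CaGa11}: $H^1$ if $d=1$, $H^2$ if $d\le3$. For $H^1$
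solutions with $d\ge2$ and $H^2$ solutions with $d\ge4$ they give decay rates,
and for $L^2$ solutions, convergence to zero. All these works use a
Nash or Gagliardo--Nirenberg inequality at fixed time, which yields extinction
only from a bound in $H^s$ with $s>d/2$. We use dispersion instead, with the
following outcome:
\begin{itemize}
\item The three conditions of \cite{CaOz15} are removed in 2D, and the same
result is proved in 3D, with or without confinement.
\item For \eqref{eq:pure} on $\R^d$, no regularity is needed, and the
dimension may be larger than three.
\item On compact manifolds, some regularity is necessary, and finite energy is
not sufficient in general if $d\ge6$.
\end{itemize}

The equation studied in \cite{CaOz15} reads
\begin{equation}\label{eq:main}
i\d_t u+\frac12\Delta u=V(x)u+\lambda|u|^{2\si_1}u-ia|u|^{2\si_2}u
-ib\frac{u}{|u|^\alpha},\qquad u_{\mid t=0}=u_0,
\end{equation}
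for $t\ge0$ and $x\in M$. We work in the following framework.

\begin{assumption}\label{hyp:main}
We have $d\ge1$, $\lambda\in\R$, $a\ge0$, $b>0$, $0<\alpha\le1$, and
$\si_j>0$, $(d-2)\si_j<2$ for $j=1,2$. Moreover,
\begin{itemize}
\item either $M$ is a compact Riemannian manifold of dimension $d$, without
boundary, $V\in C^\infty(M;\R)$, and $\Sigma=H^1(M)$;
\item or $M=\R^d$, $V(x)=\sum_j\omega_j^2x_j^2$ with $\omega_j\ge0$, and
$\Sigma$ is the space defined by the norm
$\|f\|_\Sigma=\|f\|_{H^1}+\|\sqrt Vf\|_{L^2}$.
\end{itemize}
\end{assumption}

As in \cite{CaGa11,CaOz15}, the expression $u/|u|^\alpha$ denotes a measurable
function $g$ which equals $u/|u|^\alpha$ where $u\ne0$. Where $u=0$, we
require $g=0$ if $\alpha<1$, and $|g|\le1$ if $\alpha=1$.

\begin{definition}[Weak solution]
We call $u$ a weak solution if
$u\in C(\R_+;L^2(M))\cap L^\infty(\R_+;\Sigma)$ and \eqref{eq:main} holds in
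the sense of distributions.
\end{definition}

\begin{theorem}\label{theo:energy}
Let $d\le3$ in Assumption~\ref{hyp:main}. For every $R>0$ there exists $C>0$
such that any weak solution with $\|u\|_{L^\infty(\R_+;\Sigma)}\le R$
satisfies
\begin{equation*}
u(t)=0\quad\text{for all }t\ge C\|u_0\|_{L^2}^{\alpha(1-d/4)}.
\end{equation*}
\end{theorem}

In \cite{CaOz15}, a unique weak solution is constructed for $d\le2$ and every
$u_0\in\Sigma$, if $\si_1<2/d$, or $\lambda\ge0$, or $a>0$ and $\si_2>\si_1$
(with $\omega_j>0$, and $\alpha\le1/2$ on $\R^2$). By
Theorem~\ref{theo:energy}, all these solutions vanish in finite time. The
theorem itself is an a priori statement, and its proof does not use
uniqueness.

\smallbreak
We turn to data which only have a finite mass.

\begin{definition}[$L^2$ solution]
An $L^2$ solution to \eqref{eq:pure} on $\R^d$ is a distributional solution
$u\in C(\R_+;L^2(\R^d))$ such that
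\begin{equation}\label{eq:mass}
\|u(t)\|_{L^2}^2+2b\int_s^t\!\!\int|u|^{2-\alpha}\le\|u(s)\|_{L^2}^2,\qquad
0\le s\le t.
\end{equation}
\end{definition}

For every $u_0\in L^2(\R^d)$, the solution constructed in \cite{Be20}
($\alpha<1$) or in \cite{BeDi24} ($\alpha=1$) has these properties. For large
values of $d\alpha$, we need the Nikodym maximal estimate in $\R^{d+1}$: for
all $\eps>0$ and $0<\delta<1$,
\begin{equation}\label{eq:nikodym}
\|\mathcal N_\delta f\|_{L^{d+1}(\R^{d+1})}\le
C_\eps\delta^{-\eps}\|f\|_{L^{d+1}(\R^{d+1})},\qquad
\mathcal N_\delta f(y)=\sup_{\T\ni y}\frac1{|\T|}\int_\T|f|,
\end{equation}
where $\T$ ranges over the $\delta$-neighborhoods of unit segments.

\begin{theorem}\label{theo:L2}
Let $d\ge1$ and $0<\alpha\le1$. Suppose that
\begin{itemize}
\item either $\alpha<8/(d+4)$, which is automatic if $d\le3$,
\item or \eqref{eq:nikodym} holds.
\end{itemize}
There exists $C=C(d,\alpha)$ such that every $L^2$ solution to
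\eqref{eq:pure} on $\R^d$ satisfies
\begin{equation*}
u(t)=0\quad\text{for all }t\ge
C\left(\frac{\|u_0\|_{L^2}^\alpha}{b}\right)^{\frac4{4+d\alpha}}.
\end{equation*}
\end{theorem}

\begin{remark}
The local smoothing conjecture for the wave equation implies the
Bochner--Riesz conjecture \cite{So91}, which in turn implies
\eqref{eq:nikodym}; see \cite{Ta99}. A proof of the local smoothing conjecture
in every dimension is given in the recent manuscript \cite{OAI} (see also
\cite{Wa26}). Granting that result, Theorem~\ref{theo:L2} holds for all
$d\ge1$ and all $\alpha\in(0,1]$. Since \cite{OAI} is a preprint whose proof
we have not checked, we keep \eqref{eq:nikodym} as a hypothesis. It enters
only through Lemma~\ref{lem:tubes}(2). Everything else rests on published
results.
\end{remark}

\begin{remark}
The bound is optimal. By the scaling \eqref{eq:scaling}, the supremum of the
extinction times of the solutions with $\|u_0\|_{L^2}=\mu$ equals
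$C_*(\mu^\alpha/b)^{4/(4+d\alpha)}$ for some $C_*(d,\alpha)\in(0,\infty]$, and
the theorem asserts that $C_*$ is finite. The same power of the mass appears
in \cite{BeDi26} for the complex Ginzburg--Landau equation. There it comes
from the parabolic part of the equation, and the constant blows up in the
Schr\"odinger limit.
\end{remark}

The proof also gives a result for \eqref{eq:main} in higher dimensions.

\begin{corollary}\label{cor:high}
Let $M=\R^d$, $d\ge4$, $V=0$ and $\si_1,\si_2\le1/(d-2)$ in
Assumption~\ref{hyp:main}. Under either hypothesis of Theorem~\ref{theo:L2},
every weak solution to \eqref{eq:main} vanishes in finite time.
\end{corollary}

On a compact manifold, \eqref{eq:pure} has a unique weak solution $\Phi_tu_0$
for each $u_0\in H^1$, and $\Phi_t$ is a contraction for the $L^2$ distance
\cite{CaGa11}. It therefore extends to $L^2$ by density.

\begin{theorem}\label{theo:sphere}
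Let $M=\mathbb S^d$, $d\ge2$, $0<\alpha\le1$, and $0\le s<(d-1)/4$. For $u_0$
in a dense $G_\delta$ subset of $H^s(\mathbb S^d)$, we have $\Phi_tu_0\ne0$
for all $t\ge0$.
\end{theorem}

Thus Theorem~\ref{theo:L2} fails on $\mathbb S^2$, and the extinction property
of Theorem~\ref{theo:energy} fails for $d\ge6$. We do not settle the case of
$H^1$ data on compact manifolds of dimension four or five.

Both extinction theorems are proved by showing that the mass cannot remain in
the region where $|u|$ is large, which is where the damping is weak. For
Theorem~\ref{theo:energy}, this follows from Strichartz estimates on time
intervals of length $\|u(t)\|_{L^2}$. For Theorem~\ref{theo:L2}, the
difficulty is that \eqref{eq:mass} controls the damping term in a Lebesgue
space of exponent larger than two, which is not a dual Strichartz space. We
prove a space-time Nash inequality which allows such source terms
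(Proposition~\ref{prop:nash}), using estimates of Tao \cite{Ta03} and of
Carbery, Iliopoulou and Wang \cite{CIW}.

\subsection*{Notation}
Throughout,
\begin{equation*}
p=2-\alpha,\quad q=2+\frac4d,\quad L=\d_t-\frac i2\Delta,\quad
U(t)=e^{it\Delta/2},\quad (f\mid h)=\int f\bar h,
\end{equation*}
and $Uf$ is the function $(t,x)\mapsto U(t)f(x)$. Equation \eqref{eq:main}
becomes
\begin{equation}\label{eq:Q}
Lu=-iVu+Qu-bg,\qquad Q=-i\lambda|u|^{2\si_1}-a|u|^{2\si_2}.
\end{equation}

\section{Mass dissipation and space-time estimates}
\label{sec:apriori}

\subsection{Short time Strichartz estimates}

Let $X$ be a compact Riemannian manifold of dimension $d$, without boundary,
and $\varphi\in C_0^\infty(\R)$. Burq, G\'erard and Tzvetkov
\cite[Lemma~2.5]{BGT} proved that for some $c,C>0$,
\begin{equation*}
\|U(t)\varphi(h^2\Delta)\|_{L^1(X)\to L^\infty(X)}\le C|t|^{-d/2},\qquad
0<h\le1,\quad|t|\le ch.
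\end{equation*}
Let $2<r<\infty$ and $2/\gamma=d(1/2-1/r)<1$. By the $TT^*$ argument
\cite{KeTa98} and Duhamel's formula, if $Lw=F+G$ on an interval $J$ with
$|J|\le h\le1$, then
\begin{equation}\label{eq:bgt}
\|\varphi(h^2\Delta)w\|_{L^\gamma(J;L^r)}\lesssim
\|\varphi(h^2\Delta)w\|_{L^\infty(J;L^2)}+\|F\|_{L^1(J;L^2)}
+\|G\|_{L^{\gamma'}(J;L^{r'})}.
\end{equation}
We sum these estimates over frequency dependent intervals, as in
\cite{BGT,KoTz03}, with the lowest frequency scale determined by the mass.

\begin{lemma}\label{lem:local}
Let $\max(1,d/2)<\rho\le(d+2)/2$ and $K>0$. There exists $C$ with the
following property. If $0<\mu\le K$, $|J|\le\mu$, and $w\in C(J;L^2(X))$
solves $Lw=F+Qw$ for some functions $F$ and $Q$, with
\begin{equation*}
\|w\|_{L^\infty(J;L^2)}\le\mu,\qquad
\|w\|_{L^\infty(J;H^1)}+\|F\|_{L^\infty(J;L^2)}+\|Q\|_{L^\infty(J;L^\rho)}\le K,
\end{equation*}
then $\|w\|_{L^q(J\times X)}\le C\mu$.
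\end{lemma}

\begin{proof}
Take $r=2\rho'$, so that $2/\gamma=d/(2\rho)<1$, $r\ge q$, and
$H^1(X)\subset L^r(X)$. Set $Z=\|w\|_{L^\gamma(J;L^r)}$. By interpolation with
$L^\infty(J;L^2)$, it suffices to prove $Z\lesssim\mu$. Sobolev embedding
gives $Z\lesssim1$, so we may assume that $\mu$ is small.

Let $\varphi_0\in C_0^\infty(\R)$ be equal to one near the origin,
$\varphi_1(s)=\varphi_0(s)-\varphi_0(4s)$, and $h_k=2^{-k}\mu$. Then
$w=\sum_{k\ge0}w_k$, where $w_0=\varphi_0(h_0^2\Delta)w$ and
$w_k=\varphi_1(h_k^2\Delta)w$ for $k\ge1$. We have
$\|w_k\|_{L^\infty(J;L^2)}\lesssim h_k$, from the $L^2$ bound if $k=0$, and
from the $H^1$ bound if $k\ge1$. Divide $J$ into $2^k$ intervals $J'$ of equal
length. Since $1/r'=1/r+1/\rho$, \eqref{eq:bgt} and H\"older's inequality give
\begin{equation*}
\|w_k\|_{L^\gamma(J';L^r)}\lesssim h_k+h_k^{1-2/\gamma}\|w\|_{L^\gamma(J';L^r)}.
\end{equation*}
We take the $\ell^\gamma$ norm with respect to $J'$, and then sum over $k$:
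\begin{equation*}
Z\lesssim\sum_{k\ge0}\left(2^{k/\gamma}h_k+h_k^{1-2/\gamma}Z\right)
\lesssim\mu+\mu^{1-2/\gamma}Z.
\end{equation*}
For small $\mu$, the last term is absorbed by the left hand side.
\end{proof}

\subsection{Localized mass}

Let $u$ be a weak solution, in any dimension, and
$\chi\in C_0^\infty(M;\R)$. By \eqref{eq:Q},
\begin{equation}\label{eq:chiu}
L(\chi u)=-i\nabla\chi\cdot\nabla u-\frac i2(\Delta\chi)u-iV\chi u+Q\chi u
-b\chi g.
\end{equation}
The powers are energy-subcritical and $|g|\le1+|u|$, so the right hand side
belongs to $L^\infty(\R_+;H^{-1})$. We may therefore pair \eqref{eq:chiu} with
$\chi u\in L^\infty(\R_+;H^1)$. Since $g\bar u=|u|^p$, we find
\begin{equation}\label{eq:localmass}
\frac d{dt}\|\chi u\|_{L^2}^2+2\int_M\chi^2\left(a|u|^{2\si_2+2}+b|u|^p\right)
=2\int_M\chi\nabla\chi\cdot\IM(\bar u\nabla u).
\end{equation}
Take $\chi=1$ if $M$ is compact. On $\R^d$, take $\chi=\chi_0(x/n)$ with
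$\chi_0=1$ near the origin, let $n\to\infty$, and use Fatou's lemma. In both
cases we see that weak solutions satisfy \eqref{eq:mass}.

\subsection{A space-time estimate}

\begin{proposition}\label{prop:Lq}
Under the assumptions of Theorem~\ref{theo:energy}, there exists $C=C(R)$ such
that for all $t_0\ge0$,
\begin{equation*}
\|u\|_{L^q([t_0,t_0+\mu]\times M)}\le C\mu,\quad\text{where }
\mu=\|u(t_0)\|_{L^2}.
\end{equation*}
\end{proposition}

\begin{proof}
Let $I=[t_0,t_0+\mu]$. By \eqref{eq:mass}, $\|u(t)\|_{L^2}\le\mu$ on $I$. Fix
$\rho$ as in Lemma~\ref{lem:local}. If $d=3$, we require in addition
$2\si_j\rho\le6$, which is possible since $\si_j<2$. By Sobolev embedding,
$Q(t)$ is uniformly bounded in $L^\rho(M)$ in the compact case, and in
$L^\rho$ of the cubes of side two in the Euclidean case. If $M$ is compact,
Lemma~\ref{lem:local} with $F=-iVu-bg$ gives the result.

Let $M=\R^d$. Choose $\chi\in C_0^\infty((-1,1)^d;[0,1])$ equal to one on
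$[-\frac12,\frac12]^d$. For $j\in\Z^d$, set $\chi_j=\chi(\cdot-j)$,
$B_j=j+(-1,1)^d$, and
\begin{equation*}
w_j=e^{itV(j)}\chi_ju,\qquad\mu_j=\|w_j\|_{L^\infty(I;L^2)}\le\mu.
\end{equation*}
From \eqref{eq:localmass},
$\mu_j^2\le\|\chi_ju(t_0)\|_{L^2}^2+C\mu_j\int_I\|\nabla u\|_{L^2(B_j)}dt$.
By the Young and Cauchy--Schwarz inequalities,
\begin{equation}\label{eq:summu}
\sum_j\mu_j^2\lesssim\|u(t_0)\|_{L^2}^2+|I|\int_I\|\nabla u\|_{L^2}^2dt
\lesssim\mu^2.
\end{equation}
We regard $w_j$ and $Q_{\mid B_j}$ as functions on the torus
$X=\R^d/2\Z^d$. On $B_j$ we have $|V-V(j)|\lesssim1+\sqrt V$. Hence
\eqref{eq:chiu} yields $Lw_j=F_j+Qw_j$, where $F_j$ is bounded in
$L^\infty(I;L^2)$ uniformly in $j$. If $\mu_j>0$, we divide $I$ into at most
$2\mu/\mu_j$ intervals of length at most $\mu_j$, and apply
Lemma~\ref{lem:local} on each of them. This gives
$\|w_j\|_{L^q(I\times X)}^q\lesssim\mu\mu_j^{q-1}$. As $q\ge3$,
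\eqref{eq:summu} implies
\begin{equation*}
\|u\|_{L^q(I\times\R^d)}^q\lesssim\mu\sum_j\mu_j^{q-1}
\le\mu^{q-2}\sum_j\mu_j^2\lesssim\mu^q.\qedhere
\end{equation*}
\end{proof}

\section{Finite time extinction in the energy space up to 3D}
\label{sec:energy}

We prove Theorem~\ref{theo:energy}. Let $y(t)=\|u(t)\|_{L^2}\le R$, which is
non-increasing, and $\kappa=\alpha(1-d/4)\in(0,1)$. We claim that for some
$c=c(R)>0$,
\begin{equation}\label{eq:step}
y\big(t+y(t)\big)^\kappa\le y(t)^\kappa-c\,y(t),\qquad t\ge0.
\end{equation}
Set $\mu=y(t)$, which we may suppose positive, and $I=[t,t+\mu]$. If
$y(t+\mu)\le\mu/2$, then \eqref{eq:step} holds with
$c=(1-2^{-\kappa})R^{\kappa-1}$. Otherwise, we distinguish the regions
$|u|\le A$ and $|u|>A$, and use Proposition~\ref{prop:Lq}:
\begin{equation*}
\frac{\mu^3}4\le\int_I\!\int_M|u|^2\le
A^\alpha\int_I\!\int_M|u|^p+CA^{-4/d}\mu^{2+4/d}.
\end{equation*}
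For $A=(8C)^{d/4}\mu^{1-d/4}$, the last term equals $\mu^3/8$. Therefore
$\int_I\int_M|u|^p\gtrsim\mu^{3-\kappa}$, and \eqref{eq:mass} gives
$y(t+\mu)^2\le\mu^2(1-c'\mu^{1-\kappa})$. Raising this to the power
$\kappa/2$, we obtain \eqref{eq:step} by concavity.

Define $t_0=0$ and $t_{n+1}=t_n+y(t_n)$. Summing \eqref{eq:step}, we get
$ct_n\le y(0)^\kappa$ for all $n$. So $t_n$ increases to some
$T\le y(0)^\kappa/c$, and $y(T)\le y(t_n)=t_{n+1}-t_n\to0$. This proves
Theorem~\ref{theo:energy}.

\section{Free waves on sets of finite measure}
\label{sec:linear}

In this section and the next one, $M=\R^d$ and $S=[0,1]\times\R^d$. Subsets
$E$ of $S$ are Borel sets, and $E_t=\{x:(t,x)\in E\}$. Our goal is
Proposition~\ref{prop:Pi}: up to a small error, only finitely many wave
packets contribute to $\|Uf\|_{L^2(E)}$, and their sum is controlled in
$L^1(S)$. The bounds must depend on $E$ only through its measure, and must not
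involve the frequencies of $f$.

\subsection{Two results from restriction theory}

The first one is the bilinear estimate of \cite{Ta03}, after a dilation and a
Galilean transformation.

\begin{lemma}[Tao]\label{lem:tao}
Let $\ell>(d+3)/(d+1)$. If $\hat f_1$ and $\hat f_2$ are supported in two
cubes of side $N$, whose distance lies between $N$ and $2\sqrt dN$, then
\begin{equation*}
\|Uf_1\,Uf_2\|_{L^\ell(\R^{1+d})}\lesssim
N^{d-(d+2)/\ell}\|f_1\|_{L^2}\|f_2\|_{L^2}.
\end{equation*}
\end{lemma}

The second one is \cite[Theorem~1.2]{CIW}, for the paraboloid and for a weight
which is an indicator function. It is derived there from the refined
decoupling inequality of \cite{GIOW}.

\begin{lemma}[Carbery--Iliopoulou--Wang]\label{lem:ciw}
Let $\eps>0$. If $\hat f$ is supported in $[-1,1]^d$, and $E\subset\R^{1+d}$
is contained in a ball of radius $\Lambda\ge1$, then
\begin{equation*}
\|Uf\|_{L^2(E)}^2\le C_\eps\Lambda^\eps
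\sup_\T|E\cap\T|^{2/(d+2)}\|f\|_{L^2}^2,
\end{equation*}
where $\T$ ranges over the tubes of length $\Lambda$ and radius
$\Lambda^{1/2}$ with direction $(1,\xi)$, $\xi\in[-1,1]^d$.
\end{lemma}

\subsection{Thin sets}

\begin{lemma}\label{lem:thin}
Let $\eps>0$, $m\ge1$ and $0<\theta\le1$. Suppose that $E\subset S$,
$|E|\le m$, and $|E_t\cap B|\le\theta$ for every $t$ and every ball $B$ of
diameter one. Then
\begin{equation*}
\|Uf\|_{L^2(E)}^2\le C_\eps m^\eps\theta^{1/(d+2)}\|f\|_{L^2}^2,\qquad
\forall f\in L^2(\R^d).
\end{equation*}
\end{lemma}

\begin{proof}
We first show that if $\hat f$ is supported in a cube of side $N\ge1$, then
for every $\eps'>0$,
\begin{equation}\label{eq:cube}
\|Uf\|_{L^2(E)}^2\le C_{\eps'}\left(N^{\eps'}\theta^{2/(d+2)}+N^{-2}\right)
\|f\|_{L^2}^2.
\end{equation}
The assumptions on $E$ are invariant under the maps
$(t,x)\mapsto(t,x-t\xi_0)$, so we may center the cube at the origin. Let $P$
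be a smooth Fourier cutoff at scale $N$, equal to one on the cube and
supported in $[-N,N]^d$. By non-stationary phase, the kernel of $U(t)P$ is
$O(|x|^{-d-1})$ for $0\le t\le1$ and $|x|\ge C_0N$. Tile $\R^d$ by cubes $D$
of side $N$, and let $D^*$ be the $C_0N$-neighborhood of $D$. By Young's
inequality,
\begin{equation*}
\|Uf\|_{L^2(E)}^2\lesssim\sum_D\|UP(\1_{D^*}f)\|_{L^2(E\cap([0,1]\times D))}^2
+N^{-2}\|f\|_{L^2}^2.
\end{equation*}
The dilation $(t,x)\mapsto(N^2t,Nx)$ sends $[0,1]\times D$ into a ball of
radius $\Lambda=CN^2$. The time slices of the tubes in Lemma~\ref{lem:ciw}
have diameter $O(N)$, so each tube meets the image of $E$ in a set of measure
$O(\theta N^{d+2})$. Scaling back, we bound the term indexed by $D$ by a
constant times
\begin{equation*}
N^{-2}N^{\eps'}\big(\theta N^{d+2}\big)^{2/(d+2)}\|f\|_{L^2(D^*)}^2
=N^{\eps'}\theta^{2/(d+2)}\|f\|_{L^2(D^*)}^2.
\end{equation*}
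The sets $D^*$ have bounded overlap, and \eqref{eq:cube} follows.

In the general case, we may assume by density that $\hat f$ has compact
support. We use a Whitney decomposition as in \cite{TVV}, stopped at a dyadic
scale $N\ge1$. Set $\hat f_\Omega=\1_\Omega\hat f$. Then
$|Uf|^2=\sum Uf_\Omega\overline{Uf_{\Omega'}}$, where $\Omega,\Omega'$ are
dyadic cubes which
\begin{itemize}
\item either have side $N$, and touch or coincide,
\item or have the same side $N'\ge N$ and do not touch, while their parents
do.
\end{itemize}
Each cube occurs in $O(1)$ pairs. Fix $\frac{d+3}{d+1}<\ell<\frac{d+2}d$, and
let $s=(d+2)/\ell-d\in(0,1)$. We estimate the pairs of the first kind by
\eqref{eq:cube}, and the others by H\"older's inequality and
Lemma~\ref{lem:tao}:
\begin{equation*}
\|Uf\|_{L^2(E)}^2\lesssim\Big(N^{\eps'}\theta^{2/(d+2)}+N^{-2}
+m^{1/\ell'}\sum_{N'\ge N}(N')^{-s}\Big)\|f\|_{L^2}^2.
\end{equation*}
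Choose $N\approx(m/\theta)^{1/s}$. The last two terms are then $O(\theta)$,
and it remains to take $\eps'=s\min(\eps,1/(d+2))$.
\end{proof}

\subsection{Counting tubes}

For $z=(j,k)\in\Z^d\times\Z^d$ and $r\ge1$, let
\begin{equation*}
\T_z^r=\{(t,x)\in S:\ |x-j-tk|\le r\}.
\end{equation*}
Given $E\subset S$ and $0<\theta\le1$, and with
$\langle x\rangle=(1+|x|^2)^{1/2}$, define
\begin{equation}\label{eq:Gamma}
e(z)=\int_E\langle x-j-tk\rangle^{-d-1}dxdt,\qquad
\Gamma=\{z:\ e(z)\ge\theta^2\}.
\end{equation}
The first point below is a version of the classical bush argument (see
\cite{Bo91}).

\begin{lemma}\label{lem:tubes}
There exists $C=C(d)$ such that if $|E|\le m$ with $m\ge1$, then:\\
$(1)$ $\#\Gamma\le C\theta^{-C}m^2$.\\
$(2)$ If \eqref{eq:nikodym} holds, then
$\big|\bigcup_{z\in\Gamma}\T_z^1\big|\le C_\eps\theta^{-C}m^{1+\eps}$ for all
$\eps\in(0,1]$.
\end{lemma}

\begin{proof}
Let $r=C_1\theta^{-2}$, with $C_1\ge1$ so large that
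$\int_{|x|>r}\langle x\rangle^{-d-1}dx\le\theta^2/2$. Then
\begin{equation}\label{eq:shading}
|E\cap\T_z^r|\ge\theta^2/2,\qquad\forall z\in\Gamma.
\end{equation}

(1) Let $\tau=c\theta^2r^{-d}$, with $c$ so small that the part of $\T_z^r$
above any time interval of length $2\tau$ has measure at most $\theta^2/4$.
For $z\in\Gamma$, the pairs of points $(t,x),(t',x')$ of $E\cap\T_z^r$ with
$|t-t'|\ge\tau$ form a set of measure at least $\theta^4/8$. Conversely, such
a pair determines $k$ up to $2r/\tau$, and then $j$ up to $r$. Hence
$\theta^4\,\#\Gamma\lesssim(r/\tau)^dr^d|E|^2$.

(2) The velocities $k$ are not bounded in terms of $m$, so we first separate
them into groups. We may assume $\Gamma\ne\emptyset$. Let
$N=C_2\theta^{-2}r^{d+1}\#\Gamma$, so that $N\lesssim\theta^{-C}m^2$ by (1).
For $z=(j,k)\in\Gamma$, let $E_z$ be what remains of $E\cap\T_z^r$ after
removing all the tubes $\T_{z'}^r$ with $z'=(j',k')\in\Gamma$ and
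$|k-k'|\ge N$. Since $|\T_z^r\cap\T_{z'}^r|\lesssim r^{d+1}/|k-k'|$,
\eqref{eq:shading} shows that $|E_z|\ge\theta^2/4$ if $C_2$ is large enough.

Partition $\R^d$ into cubes $\Omega$ of side $N$, with centers $k_\Omega$, and
set
\begin{equation*}
\Gamma_\Omega=\{(j,k)\in\Gamma:\ k\in\Omega\},\qquad
E_\Omega=\bigcup_{z\in\Gamma_\Omega}E_z\subset E.
\end{equation*}
By construction, $E_\Omega$ and $E_{\Omega'}$ are disjoint when
$\operatorname{dist}(\Omega,\Omega')\ge N$. Therefore
$\sum_\Omega|E_\Omega|\lesssim m$. Fix $\Omega$, and consider the linear map
\begin{equation*}
\Psi(t,x)=(1+d)^{-1/2}\Big(t,\frac{x-tk_\Omega}N\Big).
\end{equation*}
For $z\in\Gamma_\Omega$, the set $\Psi(\T_z^r)$ lies in the
$\delta$-neighborhood of a unit segment, with $\delta=r/N<1$, and
$|\Psi(E_z)|\gtrsim\theta^2r^{-d}\delta^d$. Thus
$\mathcal N_\delta\1_{\Psi(E_\Omega)}\gtrsim\theta^2r^{-d}$ on
$\Psi(\T_z^r)$. By \eqref{eq:nikodym} and Chebyshev's inequality,
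\begin{equation*}
\Big|\bigcup_{z\in\Gamma_\Omega}\T_z^r\Big|\le
C_\eps N^{\eps/2}\big(\theta^{-2}r^d\big)^{d+1}|E_\Omega|.
\end{equation*}
We conclude by summing over $\Omega$.
\end{proof}

\subsection{Selection of wave packets}

From now on, $\beta=1$ if \eqref{eq:nikodym} is assumed, and $\beta=2$
otherwise.

\begin{proposition}\label{prop:Pi}
For every $\eps>0$ there exists $C$ with the following property. Let $m\ge1$,
$0<\eta\le1$, and $E\subset S$ with $|E|\le m$. There is a self-adjoint
operator $0\le\Pi\le1$ on $L^2(\R^d)$, whose range consists of Schwartz
functions, such that for all $f\in L^2(\R^d)$,
\begin{align}
\|U(1-\Pi)f\|_{L^2(E)}&\le\eta\|f\|_{L^2},\label{eq:Pi1}\\
\|U\Pi f\|_{L^1(S)}&\le C\eta^{-C}m^{\beta/2+\eps}\|f\|_{L^2}.\label{eq:Pi2}
\end{align}
\end{proposition}

\begin{proof}
Fix $\phi$ such that $\hat\phi\in C_0^\infty((-1,1)^d)$ and
$\sum_{k\in\Z^d}|\hat\phi(\xi-k)|^2$ is a positive constant. For $z=(j,k)$,
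let $\phi_z(x)=e^{ik\cdot x}\phi(x-j)$ and $c_z=(f\mid\phi_z)$. Expanding in
Fourier series on each cube $k+[-\pi,\pi]^d$, we see that with a suitable
normalization of $\phi$,
\begin{equation*}
f=\sum_zc_z\phi_z,\qquad\sum_z|c_z|^2=\|f\|_{L^2}^2.
\end{equation*}
By Galilean invariance, for every $n$,
\begin{equation}\label{eq:packet}
|U(t)\phi_z(x)|\le C_n\langle x-j-tk\rangle^{-n}\quad\text{on }S.
\end{equation}
Let $\eps'>0$ be small, and $\theta=c(\eta^2m^{-\eps'})^{d+2}$, where
$c=c(d,\eps')\le1$ is chosen below. With $\Gamma$ as in \eqref{eq:Gamma}, set
\begin{equation*}
\Pi f=\sum_{z\in\Gamma}c_z\phi_z.
\end{equation*}
The sum is finite by Lemma~\ref{lem:tubes}, and $0\le\Pi\le1$. We normalize
$\|f\|_{L^2}=1$.

\smallbreak
\noindent{\bf Proof of \eqref{eq:Pi1}.} Let $\psi\ge0$ be a Schwartz function
such that $\psi\ge1$ on the unit ball and $\hat\psi$ has compact support. Set
$W(t,\cdot)=\1_{E_t}*\psi$, $E'=E\cap\{W<\theta\}$, and $h=(1-\Pi)f$. If a
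ball $B$ of diameter one contains a point $x\in E'_t$, then
$|E_t\cap B|\le W(t,x)<\theta$. So Lemma~\ref{lem:thin} applies to $E'$:
\begin{equation*}
\|Uh\|_{L^2(E')}^2\le C_{\eps'}m^{\eps'}\theta^{1/(d+2)}.
\end{equation*}
To treat $E\setminus E'$, write $h=\sum_kh_k$, with
$h_k=\sum_{j:(j,k)\notin\Gamma}c_{(j,k)}\phi_{(j,k)}$. In view of the Fourier
supports, $\int W\,Uh_k\overline{Uh_{k'}}dx=0$ unless $|k-k'|\lesssim1$. By
\eqref{eq:packet} and the Cauchy--Schwarz inequality in $j$,
\begin{equation*}
\int_SW|Uh|^2\lesssim\sum_k\int_SW|Uh_k|^2\lesssim
\sum_{z\notin\Gamma}|c_z|^2\int_SW\,\langle x-j-tk\rangle^{-d-1}
\lesssim\sum_{z\notin\Gamma}|c_z|^2e(z)\le\theta^2.
\end{equation*}
As $W\ge\theta$ on $E\setminus E'$, we get
$\|Uh\|_{L^2(E\setminus E')}^2\lesssim\theta$. If $c$ is small enough, the
two estimates give \eqref{eq:Pi1}.

\smallbreak
\noindent{\bf Proof of \eqref{eq:Pi2}.} By \eqref{eq:packet} and
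Lemma~\ref{lem:tubes}(1),
\begin{equation}\label{eq:l1}
\|U\Pi f\|_{L^1(S)}\lesssim\sum_{z\in\Gamma}|c_z|\le(\#\Gamma)^{1/2}
\lesssim\theta^{-C}m.
\end{equation}
Suppose now that \eqref{eq:nikodym} holds. Let $r=m^{\eps'}$ and
$Z=\bigcup_{z\in\Gamma}\T_z^r$. Vitali's covering lemma in each time slice and
Lemma~\ref{lem:tubes}(2) yield
\begin{equation*}
|Z|\lesssim r^d\Big|\bigcup_{z\in\Gamma}\T_z^1\Big|
\lesssim\theta^{-C}m^{1+(d+1)\eps'}.
\end{equation*}
Taking $n\ge d+1/\eps'$ in \eqref{eq:packet}, we have
$\|U\phi_z\|_{L^1(S\setminus Z)}\lesssim1/m$ for $z\in\Gamma$. Using the
Cauchy--Schwarz inequality on $Z$, and the bound on $\sum|c_z|$ from
\eqref{eq:l1}, we infer
\begin{equation*}
\|U\Pi f\|_{L^1(S)}\lesssim|Z|^{1/2}+\frac1m\sum_{z\in\Gamma}|c_z|
\lesssim\theta^{-C}m^{1/2+(d+1)\eps'/2}.
\end{equation*}
In both cases, our choice of $\theta$ gives the bound
$C_{\eps'}\eta^{-C}m^{\beta/2+C\eps'}$, where $C$ depends only on $d$. We take
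$\eps'\le\eps/C$.
\end{proof}

\section{Finite time extinction for $L^2$ data on the whole space}
\label{sec:L2}

In this section, one of the two hypotheses of Theorem~\ref{theo:L2} is in
force. Set
\begin{equation*}
\nu=\frac1p-\frac12=\frac\alpha{2(2-\alpha)}.
\end{equation*}
The condition $\alpha<8/(d+4)$ is equivalent to $d\nu<2$. So in either case,
\begin{equation}\label{eq:cond}
(\beta-1)d\nu<2.
\end{equation}

\subsection{A Nash inequality for the Schr\"odinger operator}

\begin{lemma}\label{lem:source}
For every $\eta>0$ there exists $C_\eta$ such that the following holds. If
$v\in C([0,1];L^2)$, $v(0)=0$, $Lv=F\in L^{p'}(S)$, and if $E\subset S$
satisfies $|E_t|\le1$ for almost every $t$, then
\begin{equation*}
\|v\|_{L^2(E)}\le\eta\|v\|_{L^\infty L^2}+C_\eta\|F\|_{L^{p'}(S)}.
\end{equation*}
\end{lemma}

\begin{proof}
For a dyadic interval $I=[t_I,t_I+\tau)\subset[0,1)$, let
\begin{equation*}
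f_I=U(-t_I-\tau/2)v(t_I+\tau/2)-U(-t_I)v(t_I),\qquad
E^I=E\cap(I\times\R^d).
\end{equation*}
Following the binary expansion of $t$, we see that $U(-t)v(t)$ is the sum of
the $f_I$ over the intervals $I$ whose right half contains $t$. The series
converges in $L^2$, uniformly in $t$, because $v$ is continuous. Hence
\begin{equation}\label{eq:chain}
\|v\|_{L^2(E)}\le\sum_{n\ge0}A_n,\qquad
A_n^2=\sum_{|I|=2^{-n}}\|Uf_I\|_{L^2(E^I)}^2.
\end{equation}
Fix $I$, of length $\tau=2^{-n}$, and rescale:
\begin{equation*}
\tilde v(t,x)=\tau^{d/4}v(t_I+\tau t,\sqrt\tau x),\quad
\tilde F=L\tilde v,\quad
\tilde f=U(-1/2)\tilde v(1/2)-\tilde v(0).
\end{equation*}
The set $E^I$ becomes a set $\tilde E\subset S$ of measure at most
$m=\tau^{-d/2}$, and
\begin{equation*}
\|Uf_I\|_{L^2(E^I)}=\tau^{1/2}\|U\tilde f\|_{L^2(\tilde E)},\qquad
\|\tilde F\|_{L^{p'}(S)}=\tau^{1/p+d\nu/2}\|F\|_{L^{p'}(I\times\R^d)}.
\end{equation*}
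By \eqref{eq:cond}, we can fix $\eps>0$ such that
\begin{equation*}
\zeta:=1-(\beta-1)\frac{d\nu}2-d\nu\eps>0.
\end{equation*}
Let $\Pi$ be given by Proposition~\ref{prop:Pi} for the set $\tilde E$ and a
parameter $\eta_n\in(0,1]$. From \eqref{eq:Pi1},
\begin{equation*}
\|U\tilde f\|_{L^2(\tilde E)}\le2\eta_n\|v\|_{L^\infty L^2}
+\|\Pi\tilde f\|_{L^2}.
\end{equation*}
We estimate the last term by duality. Let $\|h\|_{L^2}=1$. Since $\Pi h$ is a
Schwartz function, we may test the equation for $\tilde v$ against $U\Pi h$:
\begin{equation*}
(\Pi\tilde f\mid h)=(\tilde f\mid\Pi h)
=\int_0^{1/2}\!\!\int_{\R^d}\tilde F\,\overline{U\Pi h}\,dxdt.
\end{equation*}
By H\"older's inequality and \eqref{eq:Pi2}, for some $C_1\ge1$,
\begin{equation*}
\|U\Pi h\|_{L^p(S)}\le\|U\Pi h\|_{L^1(S)}^{2\nu}\|U\Pi h\|_{L^2(S)}^{1-2\nu}
\lesssim\eta_n^{-C_1}\tau^{-d\nu(\beta/2+\eps)}.
\end{equation*}
Therefore $\|\Pi\tilde f\|_{L^2}\lesssim\eta_n^{-C_1}\tau^{\zeta-1/p'}
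\|F\|_{L^{p'}(I\times\R^d)}$. There are $1/\tau$ intervals of length $\tau$,
and $2<p'\le\infty$, so
\begin{equation*}
\Big(\sum_{|I|=\tau}\tau\|F\|_{L^{p'}(I\times\R^d)}^2\Big)^{1/2}
\le\tau^{1/p'}\|F\|_{L^{p'}(S)}.
\end{equation*}
We arrive at
\begin{equation*}
A_n\le2\eta_n\|v\|_{L^\infty L^2}
+C\eta_n^{-C_1}2^{-n\zeta}\|F\|_{L^{p'}(S)}.
\end{equation*}
With $\eta_n=\eta_0\,2^{-n\zeta/(2C_1)}$, both terms are summable. The lemma
follows from \eqref{eq:chain} if $\eta_0$ is small enough in terms of $\eta$.
\end{proof}

Let $\|w\|_Y=\|w\|_{L^\infty([0,1];L^2)}+\|w\|_{L^q(S)}$. By Strichartz's
inequality, $\|Uf\|_Y\lesssim\|f\|_{L^2}$.

\begin{proposition}\label{prop:nash}
For every $\eta>0$ there exists $C_\eta$ such that if $u=v+w$, with
$v,w\in C([0,1];L^2)$ and $v(0)=0$, then
\begin{equation*}
\|u\|_{L^2(S)}\le\eta\left(\|u\|_{L^\infty L^2}+\|w\|_Y\right)
+C_\eta\left(\|u\|_{L^p(S)}+\|Lv\|_{L^{p'}(S)}\right).
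\end{equation*}
\end{proposition}

\begin{proof}
We may assume that the right hand side is finite and, by homogeneity, that
$\|u\|_{L^\infty L^2}+\|w\|_Y=1$. Let $A\ge1$ and $E=\{|u|>A\}$, so that
$|E_t|\le A^{-2}$. Since $1/2-1/q=1/(d+2)$,
\begin{equation*}
\|w\|_{L^2(E)}\le A^{-2/(d+2)},\qquad
\|u\|_{L^2(S\setminus E)}\le A^{\alpha/2}\|u\|_{L^p(S)}^{p/2}.
\end{equation*}
We choose $A$ so that the first quantity is at most $\eta/3$. By Young's
inequality, the second one is at most $\eta/3+C_\eta\|u\|_{L^p(S)}$. Finally,
Lemma~\ref{lem:source} gives
$\|v\|_{L^2(E)}\le\eta/3+C_\eta\|Lv\|_{L^{p'}(S)}$.
\end{proof}

As a consequence, a fixed fraction of the mass is lost in unit time.

\begin{lemma}\label{lem:loss}
For every $K>0$ there exist $b_0>0$ and $\vartheta\in(0,1)$ with the following
property. Let $u=v+w$ be as in Proposition~\ref{prop:nash}, with
\begin{equation*}
\|u(0)\|_{L^2}=1,\qquad\|w\|_Y\le K,\qquad Lv=-b_0\frac u{|u|^\alpha},
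\end{equation*}
and suppose that \eqref{eq:mass} holds on $[0,1]$ with $b=b_0$. Then
$\|u(1)\|_{L^2}\le\vartheta$.
\end{lemma}

\begin{proof}
By \eqref{eq:mass}, $\|u\|_{L^p(S)}^p\le1/b_0$, hence
$\|Lv\|_{L^{p'}(S)}\le b_0\|u\|_{L^p(S)}^{p-1}\le b_0^{1/p}$. This includes
the case $p=1$. Suppose that $\|u(1)\|_{L^2}\ge1/2$.
Proposition~\ref{prop:nash} with $\eta=1/(8+8K)$ gives
\begin{equation*}
\frac12\le\|u\|_{L^2(S)}\le\frac18+C_\eta\|u\|_{L^p(S)}+C_\eta b_0^{1/p}.
\end{equation*}
Fix $b_0$ such that $C_\eta b_0^{1/p}\le1/8$. Then
$\|u\|_{L^p(S)}\ge1/(4C_\eta)$, and \eqref{eq:mass} yields
$\|u(1)\|_{L^2}^2\le1-2b_0(4C_\eta)^{-p}$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:L2}}

Let $K$ be the norm of $U:L^2\to Y$, and let $b_0,\vartheta$ be given by
Lemma~\ref{lem:loss}. Suppose that $\mu=\|u(t_0)\|_{L^2}>0$. For $\tau>0$, set
\begin{equation}\label{eq:scaling}
\tilde u(t,x)=\mu^{-1}\tau^{d/4}u(t_0+\tau t,\sqrt\tau x),\qquad
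\tilde b=b\,\mu^{-\alpha}\tau^{1+d\alpha/4}.
\end{equation}
Then $\tilde u$ is an $L^2$ solution to \eqref{eq:pure} with $\tilde b$ in
place of $b$, and $\|\tilde u(0)\|_{L^2}=1$. We have $\tilde b=b_0$ for
\begin{equation*}
\tau=\tau(\mu):=\left(b_0\mu^\alpha/b\right)^{4/(4+d\alpha)}.
\end{equation*}
Lemma~\ref{lem:loss}, with $w=U\tilde u(0)$, shows that
\begin{equation}\label{eq:geom}
\|u(t_0+\tau(\mu))\|_{L^2}\le\vartheta\mu.
\end{equation}
Starting from $t_0=0$, define $t_{n+1}=t_n+\tau(\|u(t_n)\|_{L^2})$. Then
$\|u(t_n)\|_{L^2}\le\vartheta^n\|u_0\|_{L^2}$, and
\begin{equation*}
t_n\le T:=\tau(\|u_0\|_{L^2})\sum_{k\ge0}\vartheta^{4\alpha k/(4+d\alpha)}.
\end{equation*}
The mass is non-increasing, so $u(t)=0$ for $t\ge T$.

\subsection{Proof of Corollary~\ref{cor:high}}

We saw in Section~\ref{sec:apriori} that $u$ satisfies \eqref{eq:mass}. In
particular, $\|u(t)\|_{L^p}\to0$ along a sequence of times going to infinity.
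Since $u$ is bounded in $L^{2d/(d-2)}$, interpolation and the monotonicity of
the mass show that $\|u(t)\|_{L^2}\to0$ as $t\to\infty$.

We use \eqref{eq:scaling} again. The equation becomes
\begin{equation*}
L\tilde u=\tilde Q\tilde u-\tilde b\frac{\tilde u}{|\tilde u|^\alpha},\qquad
\tilde Q(t,x)=\tau Q(t_0+\tau t,\sqrt\tau x).
\end{equation*}
As $|Q|\lesssim1+|u|^{2/(d-2)}$, the function $Q(t)$ is bounded in
$L^\infty+L^d$, and the norm of $\tilde Q(t)$ in this space is
$O(\tau+\sqrt\tau)$. So for $\tau$ smaller than some $\tau_0$ independent of
$t_0$, the norm of $\tilde Q\tilde u$ in
$L^1([0,1];L^2)+L^2([0,1];L^{2d/(d+2)})$ is at most one. By the Strichartz
estimates of \cite{KeTa98},
\begin{equation*}
w(t)=U(t)\tilde u(0)+\int_0^tU(t-s)(\tilde Q\tilde u)(s)\,ds
\end{equation*}
then belongs to $C([0,1];L^2)$, and $\|w\|_Y\le K$ with $K=K(d)$. Let
$b_0,\vartheta$ correspond to this $K$ in Lemma~\ref{lem:loss}, and define
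$\tau(\mu)$ as before. For all large $t_0$ we have $\tau(\mu)<\tau_0$, so
\eqref{eq:geom} holds. The same iteration, started from such a time, gives
extinction.

\section{Absence of extinction on spheres}
\label{sec:sphere}

We prove Theorem~\ref{theo:sphere} by testing the equation against the
spherical harmonics $e_k=(x_1+ix_2)^k$, which concentrate on a great circle.
They are a classical obstruction to Strichartz estimates without loss
\cite{BGT}, and to stabilization by a localized damping \cite{La10}. They
satisfy $-\Delta e_k=k(k+d-1)e_k$ and, for fixed $1\le r<\infty$,
\begin{equation}\label{eq:harm}
\|e_k\|_{L^r}^r=C_d\int_0^{\pi/2}(\cos\theta)^{kr+1}(\sin\theta)^{d-2}d\theta
\approx k^{-(d-1)/2}.
\end{equation}
Let $f_1,f_2\in H^1(\mathbb S^d)$, $u_j(t)=\Phi_tf_j$ and
$g_j=u_j/|u_j|^\alpha$. We have $|g_1-g_2|\le C|u_1-u_2|^{1-\alpha}$, where
the right hand side is read as $C$ if $\alpha=1$. Since $U(t)$ multiplies
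$e_k$ by a number of modulus one, Duhamel's formula, H\"older's inequality and
the contraction property give
\begin{equation}\label{eq:test}
|(f_1-f_2\mid e_k)|\le|(\Phi_Tf_1-\Phi_Tf_2\mid e_k)|
+CbT\|f_1-f_2\|_{L^2}^{1-\alpha}\|e_k\|_{L^{2/(1+\alpha)}}.
\end{equation}
By density, \eqref{eq:test} holds for all $f_1,f_2\in L^2(\mathbb S^d)$.

For $T>0$, the set $\mathcal K_T=\{f\in H^s:\ \Phi_Tf=0\}$ is closed in $H^s$.
Suppose that it has an interior point $f_1$. Then there exists $\eps>0$ such
that
\begin{equation*}
f_2=f_1+\eps k^{-s}\frac{e_k}{\|e_k\|_{L^2}}\in\mathcal K_T,\qquad
\forall k\ge1.
\end{equation*}
From \eqref{eq:test} and \eqref{eq:harm},
\begin{equation*}
(\eps k^{-s})^\alpha\le CbT\frac{\|e_k\|_{L^{2/(1+\alpha)}}}{\|e_k\|_{L^2}}
\lesssim bT\,k^{-\alpha(d-1)/4}.
\end{equation*}
This is false for large $k$, since $s<(d-1)/4$. So each $\mathcal K_T$ is
nowhere dense. The data for which the solution vanishes at some time form the
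set $\bigcup_{n\ge1}\mathcal K_n$, and Baire's theorem completes the proof.

\begin{thebibliography}{99}

\bibitem{Be20}
{\sc P.~B\'egout}, {\em Finite time extinction for a damped nonlinear
Schr\"odinger equation in the whole space}, Electron. J. Differential
Equations, 2020 (2020), no.~39, pp.~1--18.

\bibitem{BeDi20}
{\sc P.~B\'egout and J.~I. D\'iaz}, {\em Finite time extinction for the
strongly damped nonlinear Schr\"odinger equation in bounded domains},
J. Differential Equations, 268 (2020), pp.~4029--4058.

\bibitem{BeDi22}
{\sc P.~B\'egout and J.~I. D\'iaz}, {\em Finite time extinction for a class of
damped Schr\"odinger equations with a singular saturated nonlinearity},
arXiv:2111.10136.

\bibitem{BeDi23}
{\sc P.~B\'egout and J.~I. D\'iaz}, {\em Finite time extinction for a
critically damped Schr\"odinger equation with a sublinear nonlinearity},
arXiv:2210.04493.

\bibitem{BeDi24}
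{\sc P.~B\'egout and J.~I. D\'iaz}, {\em Strong stabilization of damped
nonlinear Schr\"odinger equation with saturation on unbounded domains},
arXiv:2404.06811.

\bibitem{BeDi26}
{\sc P.~B\'egout and J.~I. D\'iaz}, {\em Damped nonlinear Ginzburg--Landau
equation with saturation. Part II. Strong stabilization}, arXiv:2604.14743.

\bibitem{Bo91}
{\sc J.~Bourgain}, {\em Besicovitch type maximal operators and applications to
Fourier analysis}, Geom. Funct. Anal., 1 (1991), pp.~147--187.

\bibitem{BGT}
{\sc N.~Burq, P.~G\'erard, and N.~Tzvetkov}, {\em Strichartz inequalities and
the nonlinear Schr\"odinger equation on compact manifolds}, Amer. J. Math.,
126 (2004), pp.~569--605.

\bibitem{CIW}
{\sc A.~Carbery, M.~Iliopoulou, and H.~Wang}, {\em Some sharp inequalities of
Mizohata--Takeuchi-type}, Rev. Mat. Iberoam., 40 (2024), pp.~1387--1418;
arXiv:2302.11877.

\bibitem{CaGa11}
{\sc R.~Carles and C.~Gallo}, {\em Finite time extinction by nonlinear damping
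for the Schr\"odinger equation}, Comm. Partial Differential Equations, 36
(2011), pp.~961--975.

\bibitem{CaOz15}
{\sc R.~Carles and T.~Ozawa}, {\em Finite time extinction for nonlinear
Schr\"odinger equation in 1D and 2D}, Comm. Partial Differential Equations, 40
(2015), pp.~897--917; arXiv:1405.0995.

\bibitem{GIOW}
{\sc L.~Guth, A.~Iosevich, Y.~Ou, and H.~Wang}, {\em On Falconer's distance
set problem in the plane}, Invent. Math., 219 (2020), pp.~779--830.

\bibitem{KeTa98}
{\sc M.~Keel and T.~Tao}, {\em Endpoint Strichartz estimates}, Amer. J. Math.,
120 (1998), pp.~955--980.

\bibitem{KoTz03}
{\sc H.~Koch and N.~Tzvetkov}, {\em On the local well-posedness of the
Benjamin--Ono equation in $H^s(\R)$}, Int. Math. Res. Not., 2003 (2003),
pp.~1449--1464.

\bibitem{La10}
{\sc C.~Laurent}, {\em Global controllability and stabilization for the
nonlinear Schr\"odinger equation on some compact manifolds of dimension 3},
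SIAM J. Math. Anal., 42 (2010), pp.~785--832.

\bibitem{OAI}
{\sc OpenAI}, {\em Local smoothing for the Euclidean wave equation}.
Preprint, October 25, 2026, \url{https://github.com/openai/math}.

\bibitem{So91}
{\sc C.~D. Sogge}, {\em Propagation of singularities and maximal functions in
the plane}, Invent. Math., 104 (1991), pp.~349--376.

\bibitem{Ta99}
{\sc T.~Tao}, {\em The Bochner--Riesz conjecture implies the restriction
conjecture}, Duke Math. J., 96 (1999), pp.~363--375.

\bibitem{Ta03}
{\sc T.~Tao}, {\em A sharp bilinear restriction estimate for paraboloids},
Geom. Funct. Anal., 13 (2003), pp.~1359--1384.

\bibitem{TVV}
{\sc T.~Tao, A.~Vargas, and L.~Vega}, {\em A bilinear approach to the
restriction and Kakeya conjectures}, J. Amer. Math. Soc., 11 (1998),
pp.~967--1000.

\bibitem{Wa26}
{\sc X.~Wang}, {\em OpenAI's proof of the local smoothing conjecture: a
harmonic analytic perspective}, arXiv:2611.30274.

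\end{thebibliography}

\end{document}
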